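\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Exact asymmetric modes of the magnetoinductive dimer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the asymmetric mode of a nonlinear magnetoinductive dimer without the rotating-wave approximation, which predicts that this mode is always stable. For hard nonlinearity we prove the prediction: the mode exists if and only if the coupling obeys $|\lambda|<1/2$, it is unique at each energy above a threshold, and it is linearly stable. For soft nonlinearity we prove that the prediction fails at every coupling for which the mode exists. Exact modes exist if and only if $|\lambda|<3/\sqrt{13}$, their branch reaches zero frequency, and all its low-frequency modes are exponentially unstable.
\end{abstract}

\maketitle

Magnetic metamaterials are commonly built from split-ring resonators (SRRs) that interact through their mutual inductance. With a nonlinear dielectric in the slits, such arrays can localize energy. Their localized modes and Floquet spectra have been computed numerically \cite{LET}, as has the response of a driven pair of rings \cite{LMTK}.

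The basic example of localization is the asymmetric mode of two identical SRRs, in which one ring carries more charge than the other. Molina \cite{Molina} obtained it in the rotating-wave approximation (RWA) for couplings $|\lambda|<1/2$, and concluded that it is always stable, for hard and for soft nonlinearity. That analysis averages the linearized equations in time, so it cannot detect a parametric instability.

Rigorous results on related models leave the question open. Continuation from uncoupled oscillators \cite{MA} requires weak coupling, where resonances are known to affect the breathers of soft Klein--Gordon chains \cite{PS}. Hennig \cite{Hennig} studied the existence, but not the stability, of localized modes of two oscillators coupled through a potential. A symmetric convex energy surface, such as that of the hard dimer, carries at least one elliptic periodic orbit \cite{DDE}, but this does not classify the modes and does not apply to the soft dimer.

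In this work we treat the exact equations at arbitrary coupling. We show that the RWA conclusion holds for hard nonlinearity and fails for soft nonlinearity, and we find the sharp range of couplings in both cases. The precise results are statements (A) and (B) below.

The dimensionless charges of the lossless, undriven dimer obey \cite{Molina}
\begin{equation}
\ddot q_1+\lambda\ddot q_2+q_1-\chi q_1^3=0,\qquad
\ddot q_2+\lambda\ddot q_1+q_2-\chi q_2^3=0,
\end{equation}
with $0<|\lambda|<1$. The nonlinearity is hard for $\chi<0$ and soft for $\chi>0$. The change $q_2\to-q_2$ reverses $\lambda$ and exchanges the symmetric and antisymmetric modes, so we take $\lambda>0$.

\medskip
{\em Exact modes}.\ Let $s=\mathrm{sign}\,\chi$, $a=1/(1+\lambda)$, $b=1/(1-\lambda)$, and
\[
x=\tfrac12\sqrt{|\chi|}\,(q_1+q_2),\qquad y=\tfrac12\sqrt{|\chi|}\,(q_1-q_2),\qquad p_1=x^2+3y^2,\qquad p_2=3x^2+y^2 .
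\]
Then $\ddot x=-a(1-sp_1)x$ and $\ddot y=-b(1-sp_2)y$. The conserved energy is
\[
E=\frac{\dot x^2}{2a}+\frac{\dot y^2}{2b}+V,\qquad
V=\frac{x^2+y^2}{2}-\frac s4\,(x^4+6x^2y^2+y^4).
\]
An {\em asymmetric mode} is a solution with
\begin{equation}
x(0)=y(0)=0,\qquad \dot x(\ell)=\dot y(\ell)=0,\qquad x,y>0\ \text{ on }(0,\ell].
\label{mode}
\end{equation}
By reflection it is periodic, with frequency $\Omega=\pi/2\ell$ and with the symmetries of the RWA ansatz $\sin\Omega t$. Positivity of $x$ and $y$ means $q_1>|q_2|$. Modes that differ by an overall sign or by an exchange of the rings are identified.

We write $x=\alpha X$ and $y=\beta Y$, with $\alpha,\beta\ge0$ and
\begin{equation}
\ddot X=-a(1-sp_1)X,\quad \ddot Y=-b(1-sp_2)Y,\quad X(0)=Y(0)=0,\quad \dot X(0)=\dot Y(0)=1 .
\label{XY}
\end{equation}
These equations remain regular on the symmetric mode ($\beta=0$) and on the antisymmetric mode ($\alpha=0$). The Wronskian $W=\dot XY-X\dot Y$ obeys
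\begin{equation}
\dot W=XYg,\qquad g=b-a-s\left[(3b-a)x^2+(b-3a)y^2\right].
\label{W}
\end{equation}
Hence $W\simeq(b-a)t^3/3>0$ for small $t>0$.

\medskip
{\em Stability of the exact modes}.\ A perturbation $u=(\xi,\eta)$ obeys the Euler--Lagrange equations of
\begin{equation}
Q[u]=\int_0^\ell\Big\{\frac{\dot\xi^2}{a}+\frac{\dot\eta^2}{b}+\big[3s(x^2+y^2)-1\big](\xi^2+\eta^2)+12s\,xy\,\xi\eta\Big\}dt .
\label{Q}
\end{equation}
The velocity $v=(\dot x,\dot y)$ is a solution, and the associated bilinear form satisfies
\begin{equation}
Q[v,u]=-(\nabla V\cdot u)(\ell).
\label{Qv}
\end{equation}
If $\dot x$ and $\dot y$ do not vanish and $u=(\dot xf,\dot yh)$, integration by parts gives
\begin{equation}
Q[u]=\int\Big\{\frac{\dot x^2\dot f^2}{a}+\frac{\dot y^2\dot h^2}{b}-6s\,xy\,\dot x\dot y\,(f-h)^2\Big\}dt,
\label{gs}
\end{equation}
up to the boundary term $[\dot x\ddot xf^2/a+\dot y\ddot yh^2/b]$.

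The coefficients in (\ref{Q}) are even and have period $2\ell$. The Floquet multipliers over this period are $-1,-1,\mu,1/\mu$, the first two being due to time translation and energy conservation. Let $\Delta=(\mu+1/\mu)/2$. The mode is linearly stable, apart from the usual phase drift, if $|\Delta|<1$. It is exponentially unstable if $|\Delta|>1$.

In the variables $(\xi/\sqrt a,\eta/\sqrt b)$ the linearized equation is $\ddot u+U(t)u=0$, with $U$ symmetric. Let $C$ and $S$ be its matrix solutions with $C(0)=\dot S(0)=I$ and $\dot C(0)=S(0)=0$. By reversibility, the monodromy matrix plus its inverse equals $2\,\mathrm{diag}(C(2\ell),C(2\ell)^T)$. Thus $C(2\ell)$ has eigenvalues $-1$ and $\Delta$. The Wronskians of $S(t)$ with $C(t)$ and with $C(2\ell-t)$ are constant, which gives
\[
C(2\ell)=I+2S^T\dot C=-I+2\dot S^TC,
\]
with the right-hand sides taken at $t=\ell$. Therefore
\begin{equation}
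1-\Delta=2\det S\,\det\dot C,\qquad 1+\Delta=2\,\mathrm{tr}\,(\dot S^TC).
\label{Delta}
\end{equation}
Let $n_D$ and $n_N$ count the negative eigenvalues of $Q$ with Dirichlet and with free (Neumann) conditions at both ends. If $U$ is replaced by $U-\kappa I$, both determinants are positive for large $\kappa$. They vanish when $-\kappa$ is a Dirichlet or Neumann eigenvalue, respectively, to an order equal to its multiplicity. So, if zero is an eigenvalue of neither problem,
\begin{equation}
\mathrm{sign}\,(1-\Delta)=(-1)^{n_D+n_N}.
\label{parity}
\end{equation}
This is a form of Hill's formula \cite{BT}. We shall prove the following.

\medskip\noindent
{\bf (A)} {\em Let $\chi<0$. For $\lambda\ge1/2$ there is no asymmetric mode. For $\lambda<1/2$ there is an $E_c>0$ such that exactly one exists at each $E>E_c$, and none at $E\le E_c$. All these modes have $|\Delta|<1$.}

\medskip\noindent
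{\bf (B)} {\em Let $\chi>0$. For $\lambda\ge3/\sqrt{13}$ there is no asymmetric mode. For $\lambda<3/\sqrt{13}$, asymmetric modes bifurcate from the symmetric mode at exactly one frequency $\Omega_*$. The connected branch issuing from this point contains modes of every frequency in $(0,\Omega_*)$. There is an $\Omega_0(\lambda)>0$ such that every mode of the branch with $\Omega<\Omega_0$ has $\Delta>1$.}

\medskip
{\em Case $\chi<0$}.\ If $\lambda\ge1/2$, then $b\ge3a$ and $g>0$, so $W$ cannot return to zero while $X,Y>0$. No mode exists. From now on $b<3a$.

\smallskip
(i) {\em Shape of the modes}. Suppose $X,Y>0$ on $(0,\ell]$ and $\dot X(\ell)=\dot Y(\ell)=0$. We allow $\alpha=0$ in this step. Both functions are concave, so they increase on $[0,\ell)$. The quantity
\[
g/X^2=(b-a)/X^2+(3b-a)\alpha^2-(3a-b)\beta^2\,Y^2/X^2
\]
decreases strictly wherever $W\le0$. At a first zero of $W$ in $(0,\ell)$ we would have $g\le0$. Then $g$ and $W$ would both be negative afterwards, contrary to $W(\ell)=0$. Hence $W>0$ on $(0,\ell)$, $X/Y$ increases, and $g(\ell)\le0$.

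Let a bar denote a value at $t=\ell$, and define the increasing function
\[
R(t)=\frac{(1+\bar p_2)\bar Y^2}{(1+\bar p_1)\bar X^2}\,\frac{X^2}{Y^2}.
\]
We claim that on $(0,\ell]$
\begin{equation}
\frac13\le\frac{p_2}{p_1}<R\le\frac ab<1 .
\label{R}
\end{equation}
The condition $g(\ell)\le0$ reads $\bar R\le a/b$. This gives the upper bound, and also $\bar p_2<\bar p_1$. Since $p_1/X^2$ is nonincreasing and $p_2/Y^2$ is nondecreasing, integration of (\ref{XY}) yields
\[
1=a\int(1+p_1)\,d(X^2)\ge a\bar X^2\Big(1+\frac{\bar p_1}2\Big),\qquad
1=b\int(1+p_2)\,d(Y^2)\le b\bar Y^2\Big(1+\frac{\bar p_2}2\Big).
\]
Consequently,
\[
R(0)=\bar R\,\frac{\bar Y^2}{\bar X^2}\ge\frac{(1+\bar p_2)^2(2+\bar p_1)}{(1+\bar p_1)^2(2+\bar p_2)}>\frac{\bar p_2}{\bar p_1},
\]
because $p(2+p)/(1+p)^2$ increases with $p$. As $R$ and $p_2/p_1$ are both nondecreasing in $t$, (\ref{R}) follows.

\smallskip
(ii) {\em A positivity property}. We show that, for an asymmetric mode and smooth $u\not\equiv0$,
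\begin{equation}
u(0)=0\ \text{ and }\ (\nabla V\cdot u)(\ell)=0\quad\Longrightarrow\quad Q[u]>0 .
\label{pos}
\end{equation}
Put $u=(x\phi,y\psi)$, $z_1=x^2\phi$ and $z_2=y^2\psi$. Then
\[
Q[u]=\int_0^\ell\Big\{\frac{x^2\dot\phi^2}{a}+\frac{y^2\dot\psi^2}{b}-2B\Big\}dt,\qquad B=z_1^2+6z_1z_2+z_2^2 .
\]
Choose constants $c_1,c_2>0$ with $c_1+c_2=1$ and $R=c_2x^2/(c_1y^2)$, and let $\theta=c_1\phi+c_2\psi$. The condition at $\ell$ becomes $\theta(\ell)=0$. Since $R\le a/b$, the derivative terms are at least $x^2\dot\theta^2/(ac_1)$.

To bound $B$, let $d=6R-1-R^2$ and use the identities
\begin{align*}
8(z_1+Rz_2)^2-d\,B&=\big[(3-R)z_1+(1-3R)z_2\big]^2,\\
d\,p_1-8(x^2+Ry^2)&=(Rp_1-p_2)(3-R).
\end{align*}
By (\ref{R}) the last expression is positive, so $d>0$. Since $z_1+Rz_2=x^2\theta/c_1$ and $x^2+Ry^2=x^2/c_1$, we get $B\le p_1x^2\theta^2/c_1$. Thus
\begin{equation}
Q[u]\ge\frac1{ac_1}\int_0^\ell x^2\big(\dot\theta^2-2ap_1\theta^2\big)dt .
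\label{Qtheta}
\end{equation}
The function $P=a(1+p_1)$ increases, and $G=x\dot x>0$ obeys $\ddot G+4PG=-\dot Px^2\le0$. Sturm comparison then gives $\int\dot\zeta^2\ge4\int P\zeta^2$ whenever $\zeta(0)=\zeta(\ell)=0$ (compare \cite{Huang}). Taking $\zeta=x\theta$,
\[
\int x^2\dot\theta^2=\int(\dot\zeta^2-P\zeta^2)\ge3\int Px^2\theta^2 .
\]
Hence (\ref{Qtheta}) is positive unless $\theta\equiv0$. In that case $B=-d\,z_2^2$, and again $Q[u]>0$.

\smallskip
(iii) {\em Stability}. By (\ref{gs}), $Q\ge0$ on functions with $u(\ell)=0$, with equality only for multiples of $v$. As $v(0)\ne0$, all Dirichlet eigenvalues are positive.

The form $Q$ is negative on constant vectors, so $n_N\ge2$. If three Neumann eigenvalues were nonpositive, a combination of their eigenfunctions would vanish at $\ell$ and have $Q\le0$. It would then be a multiple of $v$ lying in the Neumann kernel, which is impossible because $\dot v(\ell)\ne0$. So $n_N=2$, zero is not an eigenvalue, and (\ref{parity}) gives $\Delta<1$.

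Next, consider the symmetric matrices $T_0=S^{-1}C$ and $T_1=\dot SS^{-1}$ at $t=\ell$. The number $c^TT_0c$ is the value of $Q$ on the solution with $u(0)=c$ and $u(\ell)=0$. Thus $T_0\ge0$ has rank one, and $SC^T=ST_0S^T=ee^T$ for some vector $e\ne0$. The Wronskian of $C$ and $v$ vanishes, so $C^T\dot v=0$ at $\ell$. Hence $e$ is orthogonal to $\dot v(\ell)$. From (\ref{Delta}),
\[
1+\Delta=2e^TT_1e=2Q[u],
\]
where $u$ is the solution with $u(0)=0$ and $u(\ell)=e$. The orthogonality is the condition at $\ell$ in (\ref{pos}). Therefore $\Delta>-1$.

\smallskip
(iv) {\em Existence and uniqueness}. Let $t_X$ and $t_Y$ be the first zeros of $\dot X$ and $\dot Y$. They are simple, so $F(\alpha,\beta)=t_X-t_Y$ is smooth. Modes are the zeros of $F$ with $\alpha,\beta>0$. Sturm comparison gives $F(\alpha,0)>0$. It also gives $F(0,\beta)<0$ for large $\beta$, since after rescaling the two coefficients in (\ref{XY}) tend to $3ay^2$ and $by^2$.

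At a mode, vary the initial velocity at fixed energy, with $\delta\alpha>0>\delta\beta$. The variation $u$ satisfies the conditions in (\ref{pos}). The functions $f=\xi/\dot x$ and $h=\eta/\dot y$ start from zero and obey
\[
a^{-1}\frac{d}{dt}(\dot x^2\dot f)=-b^{-1}\frac{d}{dt}(\dot y^2\dot h)=6xy\dot x\dot y\,(f-h).
\]
So $f$ increases, $h$ decreases, and $\dot x^2\dot f=\dot\xi\dot x-\xi\ddot x$ is positive and increasing. This gives $\xi(\ell)>0$. At $t=\ell$ we also have $\dot\xi=aV_x\,\delta t_X$ and $\dot\eta=bV_y\,\delta t_Y$, whence
\[
0<Q[u]=(\xi\dot\xi/a+\eta\dot\eta/b)(\ell)=(V_x\xi)(\ell)\,\delta F .
\]
Thus $F$ crosses zero upward at every mode as $\alpha$ increases at fixed energy.

Finally, at a zero of $F(0,\beta)$, take $\delta\beta>0$. Then $\delta y=\beta\,\delta\beta\;\dot y\int_0^t\dot y^{-2}>0$, and (\ref{XY}) gives
\[
\delta F=-\int_0^\ell2y\,\delta y\left[\frac{3X^2}{(1+\bar p_1)\bar X^2}-\frac{Y^2}{(1+\bar p_2)\bar Y^2}\right]dt<0,
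\]
since $R>1/3$. So $F(0,\beta)$ has a single zero, at an energy $E_c$. There is one mode for $E>E_c$ and none for $E<E_c$. A mode at $E_c$ would persist to lower energies, so there is none. This proves (A).

\medskip
{\em Case $\chi>0$}.\ Let $\rho=1-x^2-y^2$. Then $\ddot x=a(2y^2-\rho)x$, $\ddot y=b(2x^2-\rho)y$, and
\begin{equation}
\ddot\rho=-2(\dot x^2+\dot y^2)-4(a+b)x^2y^2+2\rho\,(ax^2+by^2).
\label{rho}
\end{equation}
The equilibria with $x,y\ge0$ are the origin, $(\frac12,\frac12)$, $(1,0)$ and $(0,1)$. Only the last two have $V=1/4$. Define
\begin{gather*}
r^2=\frac{x^2}a+\frac{y^2}b,\qquad m=\frac{x^2}a-\frac{y^2}b,\qquad k=\sqrt{2ab},\qquad \varepsilon=\frac12-2E,\\
w=\frac{W}{XY},\qquad \sigma=\frac{w}{kr},\qquad
\Lambda=\frac{b-a}{3\sqrt{ab}}=\frac{2\lambda}{3\sqrt{1-\lambda^2}} .
\end{gather*}
Note that $\Lambda=1$ exactly when $\lambda=3/\sqrt{13}$. We have $g=(b-a)\rho-k^2m$ and
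\[
\dot w=g-w\Big(\frac{\dot X}X+\frac{\dot Y}Y\Big),\qquad
\frac{\dot X}X+\frac{\dot Y}Y=\frac{2\dot r}r-\frac{mw}{r^2}.
\]
Energy conservation and the equation for $w$ therefore become
\begin{align}
\dot r^2&=\tfrac12\rho^2+2x^2y^2(1-\sigma^2)-\varepsilon,\label{r}\\
r\dot\sigma&=3\big(\Lambda\rho/\sqrt2-\dot r\sigma\big)-km(1-\sigma^2),\label{sigma}
\end{align}
with $\dot r(0)=\sqrt{2E}$ and $\sigma(0)=\Lambda/(2\sqrt E)$.

The value $\Lambda=1$ is known in another setting. With time read as distance, the soft equations are stationary Gross--Pitaevskii equations for two condensates. On a half-line, $\Lambda=1$ is the wetting boundary found by Indekeu and Van Schaeybroeck \cite{IVS}, at interaction ratio 3. There, $\sigma=1$ describes the gradient flow of the superpotential $r(3-x^2-y^2)/(3\sqrt2)$; see \cite{AI} for irrational superpotentials in quartic two-field models. Here we need periodic solutions and their stability in time, and none of these results is assumed.

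\smallskip
(i) {\em No modes for $\Lambda\ge1$}. We exclude, more generally, any solution with $x,y>0$ on an interval $(0,t_*)$ and $x=y=0$ at both ends. A mode has $t_*=2\ell$. By (\ref{rho}), $\rho$ cannot have a nonpositive minimum, so $\rho>0$. Both $\sigma$ and $\dot r$ are positive near $0$ and negative near $t_*$.

Let $t_2$ be the first time at which $\sigma=-1$, or $t_*$ if there is none. Let $t_1$ be the last earlier time at which $\sigma=1$, or $0$ if there is none. Equation (\ref{sigma}) gives $\dot r(t_1)>0>\dot r(t_2)$. So $\dot r$ vanishes at a time when $|\sigma|<1$, and (\ref{r}) shows that $\varepsilon>0$.

Thus $E<1/4$ and $\sigma(0)>1$. Whenever $\sigma=1$, Eq.~(\ref{r}) gives $|\dot r|<\rho/\sqrt2$, and then (\ref{sigma}) gives $\dot\sigma>0$. Hence $\sigma$ never falls to 1, which is a contradiction.

\smallskip
(ii) {\em Solutions that never turn}. From now on $\Lambda<1$. The function $\nu=1-\sigma$ obeys
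\begin{equation}
r\dot\nu=3\big(\dot r-\Lambda\rho/\sqrt2\big)+\big[km(1+\sigma)-3\dot r\big]\nu .
\label{nu}
\end{equation}
At $E=1/4$, as long as $X,Y>0$ and $W\ge0$, we have
\begin{equation}
\nu>0,\qquad \dot r>0,\qquad r\dot\nu\ge\big[km(1+\sigma)-3\dot r\big]\nu .
\label{barrier}
\end{equation}
Indeed, $\nu$ and $\dot r$ start positive. While they remain so, (\ref{r}) gives $\dot r\ge|\rho|/\sqrt2$. The linear inequality in (\ref{barrier}) follows, and it prevents $\nu$ from vanishing. A zero of $\dot r$ would require $\rho=xy=0$, that is, rest at an equilibrium.

Let $D$ be the quarter ellipse $\alpha,\beta\ge0$, $E\le1/4$. It contains all modes, by (\ref{r}) at $t=\ell$. Its corner $K=(0,\sqrt{b/2})$ gives the kink $x=0$, $y=\tanh(\sqrt{b/2}\,t)$. On the whole edge $\alpha=0$ we have $g=(b-a)\rho+2ay^2>0$. So at $K$ the four functions
\begin{equation}
\dot X,\qquad Y,\qquad W,\qquad\rho
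\label{four}
\end{equation}
are positive for all $t>0$. We claim that no other point of $D$ has this property.

For $\alpha=0$ this is clear, since $Y$ oscillates except at $K$. For $\alpha>0$, $x$ would increase and $y/x$ would not increase. The solution would then tend to $(\frac12,\frac12)$ or to $(1,0)$.

In the first case $0\le y-x\le1$. The function $x/a-y/b$ has second derivative $(y-x)[1-(y-x)^2]\ge0$. Being convex and bounded, it cannot increase. Yet it goes from $0$ to $\lambda>0$.

In the second case $E=1/4$, $\dot X/X\to0$ and $\ddot Y/Y\to2b$. Since $Y>0$ and $w>0$, it follows that $\dot Y/Y\to-\sqrt{2b}$, and so $\nu\to0$. But the bracket in (\ref{barrier}) tends to $2k/a>0$, so the positive function $\nu$ eventually increases. Both cases are impossible.

\smallskip
(iii) {\em The branch}. On $D\setminus\{K\}$, let $\tau<\infty$ be the first positive time at which one of the functions (\ref{four}) vanishes. We check that every zero at $\tau$ is simple.

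\begin{itemize}
\item For $Y$, this follows from its linear equation.
\item If $\rho=0$, then $xy\ne0$, since otherwise the system is at rest at an equilibrium. By (\ref{rho}), $\ddot\rho<0$, so the zero is simple. Also $\ddot X>0$, so $\dot X(\tau)>0$.
\item Suppose $W=g=0$. If $\dot X>0$, then $\dot g=-2(b-a)\dot X/X<0$. If $\dot X=0$, then $\dot Y=0$ and $\ddot Y/Y=\ddot X/X$. This ratio is negative, since $\ddot X\le0$ and we are not at an equilibrium. Then $\dot g=0$ and $\ddot g=-2(b-a)\ddot X/X>0$. In both cases $g>0$, and hence $W<0$, just before $\tau$. This is impossible.
\item Suppose $\dot X=\ddot X=0$. Then $2y^2=\rho>0$ and $X^{(3)}=6aXy\dot y$. If $W>0$, this is negative. If $W=0$, then $\dot y=0$, while $\dot W<0$ gives $\ddot y>0$ and $X^{(4)}=6aXy\ddot y>0$. In both cases $\dot X<0$ just before $\tau$, which is impossible.
\end{itemize}
It follows that $\tau$ is continuous on $D\setminus\{K\}$. Also, $\tau\to\infty$ at $K$.

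Call a point {\em type I} if $\dot X,Y>0$ at $\tau$, and {\em type II} if $W,\rho>0$ at $\tau$. These sets are disjoint and relatively open. Let $Z$ be the rest of $D\setminus\{K\}$. Since $Y$ and $W$ cannot vanish together at $\tau$, points of $Z$ have $\dot X(\tau)=\dot Y(\tau)=0$ and $Y(\tau)>0$. For $\alpha,\beta>0$ they are asymmetric modes with $\ell=\tau$. Because the zeros of $\dot X$ and $W$ are simple, a connected family of modes that meets $Z$ stays in $Z$.

Apart from $K$, the edge $\alpha=0$ is of type II, since $g,\rho>0$ there. The arc $E=1/4$ is of type I. Indeed, by (\ref{barrier}), $w$ stays bounded, which excludes $Y(\tau)=0$, and $\dot X/X=\dot r/r+y^2w/(br^2)>0$.

We now use the crossing lemma of plane topology \cite{RZ}: a compact subset of a square that meets every path from left to right contains a continuum joining top and bottom. Collapsing the top side to $K$, we find a continuum in $Z\cup\{K\}$ that joins $K$ to the edge $\beta=0$. On it, $\pi/2\tau$ is continuous and tends to zero at $K$.

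It remains to show that the bifurcation point is unique. On the edge $\beta=0$, let $\ell$ be the first zero of $\dot x$, and let $A=x(\ell)$. Bifurcation requires $Y>0$ on $(0,\ell]$ and $\dot Y(\ell)=0$. Such a point lies in $Z$, because $g$ decreases on $(0,\ell)$. For $\delta\alpha>0$ we have $\delta x=\alpha\,\delta\alpha\;\dot x\int_0^t\dot x^{-2}>0$, and (\ref{XY}) gives
\[
(1-A^2)\,\delta\ell=2\int_0^\ell x\,\delta x\,\frac{X^2}{X(\ell)^2}\,dt,\qquad
\frac{\delta[\dot Y(\ell)]}{b\,Y(\ell)}=6\int_0^\ell x\,\delta x\,\frac{Y^2}{Y(\ell)^2}\,dt-(1-3A^2)\,\delta\ell .
\]
Since $Y/X$ decreases, the second expression is at least $2\,\delta\ell>0$. So each point of $Z$ on this edge has type II immediately to its left and type I immediately to its right. There can be only one such point. The branch issuing from it lies in $Z$ and takes all frequencies in $(0,\Omega_*)$.

\smallskip
(iv) {\em Shape at low frequency}. Take any sequence of modes in $Z$ with $\ell_n\to\infty$. We shall prove that $\Delta>1$ along a subsequence, which suffices for (B). By continuity of $\tau$, $(\alpha_n,\beta_n)\to K$. So the modes converge to the kink on bounded intervals.

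On $(0,\ell_n)$, $x_n$ increases, while $y_n$ first increases and then, possibly, decreases. To see the latter, note that $\ddot y/y=b(3x^2+y^2-1)$. If $y$ began to increase again after a zero of $\dot y$, this ratio would become and remain positive, contradicting $\dot y(\ell)=0$.

At $t=\ell_n$ we have $\rho^2/2+2x^2y^2=\varepsilon_n\to0$, and $\ddot x\le0$ gives $2y^2\le\rho$. Hence $(x_n,y_n)(\ell_n)\to(1,0)$. Define $t_n$ by $x_n(t_n)=1/2$. Then $t_n\to\infty$. Also $\ell_n-t_n\to\infty$, since an equilibrium cannot be reached in finite time.

Along a subsequence, the modes shifted by $t_n$ converge locally to a solution on the whole line with $E=1/4$, which we call the {\em wall}. By the monotonicity just described, it goes from $(0,1)$ to $(1,0)$ with $\dot x\ge0\ge\dot y$, and $x,y>0$. Both velocities are in fact nonzero. At a zero of $\dot x$ we would have $\ddot x=0$ and $0\le x^{(3)}=6axy\dot y$, so $\dot y=0$ as well. A zero of $\dot y$ likewise forces $\dot x=0$. At this energy, a point of rest with $\rho\ge0$ is an equilibrium, which is impossible.

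\smallskip
(v) {\em Upper bounds on $n_D$ and $n_N$}. We claim that for large $n$
\begin{equation}
\eta(0)=\xi(t_n)=0,\quad u\not\equiv0\quad\Longrightarrow\quad Q[u]>0 .
\label{upper}
\end{equation}
Let $Q_0$ be the form (\ref{Q}) for the kink on the half-line, and $Q_1$ that for the wall on the line. By (\ref{gs}), $Q_1\ge0$, with equality only for multiples of $(\dot x,\dot y)$, as for the domain walls of \cite{ABCP}. The form $Q_0$ is diagonal. Its $\eta$ part equals $\int\dot y^2\dot h^2/b$, where $h=\eta/\dot y$. Its $\xi$ part has the same potential and a larger kinetic coefficient. So $Q_0\ge0$, with equality only for multiples of $(0,\dot y)$.

Suppose that (\ref{upper}) fails for functions $u_n$ of unit $L^2$ norm. They are bounded in $H^1$. Along a subsequence they have a weak local limit $u^0$, and their shifts by $t_n$ have a weak local limit $u^1$.

Take $M$ large, and then $n$ large. By (iv), outside $[0,M]\cup[t_n-M,t_n+M]$ the mode is close to $(0,1)$ or $(1,0)$. There the eigenvalues $3(x\pm y)^2-1$ of the potential in (\ref{Q}) exceed 1. Letting $n\to\infty$ and then $M\to\infty$, we obtain
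\[
0\ge Q_0[u^0]+Q_1[u^1]+\big(1-\|u^0\|^2-\|u^1\|^2\big).
\]
All three terms are nonnegative, so all vanish. The two constraints then force $u^0=u^1=0$, which makes the last term equal to 1. This proves (\ref{upper}).

Hence at most two Neumann eigenvalues are nonpositive. At most one Dirichlet eigenvalue is nonpositive, since in that problem $\eta(0)=0$ holds automatically.

\smallskip
(vi) {\em Lower bounds, and instability}. Let $\zeta=(0,\dot y_+)$, where $\dot y_+=\max(\dot y,0)$. By (\ref{Qv}), $Q[v]=Q[v,\zeta]=0$, and so
\[
Q[\zeta]=-Q[v-\zeta,\zeta]=-6\int_0^\ell xy\,\dot x\,\dot y_+\,dt<0 .
\]
Choose $u$ with $Q[v,u]<0$, which is possible by (\ref{Qv}). For small $\kappa>0$, $Q$ is negative definite on the span of $\zeta$ and $v+\kappa u$. Thus $n_N\ge2$.

For the Dirichlet problem we need a time $t_0$ at which, on the kink, $z=\dot X/X$ has $\dot z>0$. Put $\omega_a=\sqrt{2a}$ and $\omega_b=\sqrt{2b}$. Then
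\[
\dot z=\omega_a^2-z^2-3a(1-y^2),\qquad 1-y\simeq2e^{-\omega_bt}.
\]
Suppose that the positive function $z$ never increases. Then it decreases to $\omega_a$, and
\[
\frac d{dt}\big[e^{2\omega_at}(z-\omega_a)\big]\le-3a\,e^{2\omega_at}(1-y^2).
\]
The bracket is nonnegative, so the right-hand side is integrable. This requires $\omega_b>2\omega_a$.

On the kink, $m=-r^2$ and $kr=\omega_ay$. Hence (\ref{barrier}) gives $\dot\nu\ge-(2\omega_a+3\dot r/r)\nu$, and so $\nu\ge c\,e^{-2\omega_at}$ for $t\ge1$, with $c>0$. Since $z=\dot y/y+\omega_ay(1-\nu)$, we find
\[
z-\omega_a=O(e^{-\omega_bt})-\omega_ay\,\nu<0
\]
for large $t$. This contradiction shows that $t_0$ exists.

Now return to the $n$th mode, with $z=\dot x/x$. Take $u=(z(t_0)x,0)$ on $[0,t_0]$ and $u=v-\zeta$ on $[t_0,\ell]$. For large $n$ we have $\dot y(t_0)>0$, so $u$ is continuous. It vanishes at both ends. The two intervals contribute to $Q[u]$ the amounts
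\[
z(t_0)^2\Big[\frac{x\dot x}{a}(t_0)+2\int_0^{t_0}x^4\,dt\Big]
\qquad\text{and}\qquad
-\frac{\dot x\ddot x}{a}(t_0)-6\int_{t_0}^\ell xy\,\dot x\,\dot y_+\,dt .
\]
Dropping the last integral and using $x=\alpha_nX$, we obtain
\[
Q[u]\le-\frac{\alpha_n^2}{a}\,(X\dot X\dot z)(t_0)+O(\alpha_n^4)<0
\]
for large $n$. Thus $n_D\ge1$.

Together with (v), this gives $n_N=2$ and $n_D=1$, with no zero eigenvalue in either problem. By (\ref{parity}), $\Delta>1$. This proves (B).

\medskip
{\em Conclusions}.\ We have decided whether the asymmetric mode of the exact magnetoinductive dimer is always stable. For hard nonlinearity it is: the mode exists for $|\lambda|<1/2$, and it is unique and linearly stable at every energy above a threshold. For soft nonlinearity it is not: the mode exists for $|\lambda|<3/\sqrt{13}\simeq0.832$, and at each such coupling its branch has a real Floquet multiplier larger than one at all sufficiently low frequencies. At or beyond these critical couplings, no motion at all can keep $|q_1|>|q_2|$ between two consecutive zeros of $q_1$.

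The argument gives no explicit value for $\Omega_0$, and it does not classify the soft modes above that frequency. In the hard case we have proved linear stability only, and nonlinear stability remains open.

\begin{thebibliography}{99}
\bibitem{LET} N. Lazarides, M. Eleftheriou and G. P. Tsironis, Phys. Rev. Lett. {\bf 97}, 157406 (2006); M. Eleftheriou, N. Lazarides and G. P. Tsironis, arXiv:0709.3567.
\bibitem{LMTK} N. Lazarides, M. I. Molina, G. P. Tsironis and Yu. S. Kivshar, arXiv:0909.2503.
\bibitem{Molina} M. I. Molina, arXiv:1301.7319.
\bibitem{MA} R. S. MacKay and S. Aubry, Nonlinearity {\bf 7}, 1623 (1994).
\bibitem{PS} D. Pelinovsky and A. Sakovich, Nonlinearity {\bf 25}, 3423 (2012).
\bibitem{Hennig} D. Hennig, arXiv:1406.4755.
\bibitem{DDE} G. Dell'Antonio, B. D'Onofrio and I. Ekeland, C. R. Acad. Sci. Paris S\'er. I {\bf 315}, 1413 (1992).
\bibitem{BT} S. Bolotin and D. Treschev, {\em Hill's formula}, arXiv:1006.1532.
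\bibitem{Huang} M.-J. Huang, Proc. Amer. Math. Soc. {\bf 127}, 1805 (1999).
\bibitem{IVS} J. O. Indekeu and B. Van Schaeybroeck, Phys. Rev. Lett. {\bf 93}, 210402 (2004); B. Van Schaeybroeck and J. O. Indekeu, Phys. Rev. A {\bf 91}, 013626 (2015).
\bibitem{AI} A. Alonso-Izquierdo, M. A. Gonz\'alez Le\'on, A. Gonz\'alez-Parra and J. Mart\'{\i}n-Vaquero, arXiv:2603.06086.
\bibitem{RZ} C. Rebelo and F. Zanolin, Differential Integral Equations {\bf 13}, 1473 (2000).
\bibitem{ABCP} S. Alama, L. Bronsard, A. Contreras and D. E. Pelinovsky, Arch. Ration. Mech. Anal. {\bf 215}, 579 (2015).
\end{thebibliography}

\end{document}
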